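\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hyp}{\text{-}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RCAo}{\mathsf{RCA}_0}
\newcommand{\ACAo}{\mathsf{ACA}_0}
\newcommand{\PCA}{\Pi^1_1\hyp\mathsf{CA}_0}
\newcommand{\RFN}{\beta^1_0\mathsf{RFN}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\It}{\mathsf{It}}
\newcommand{\ALPP}{\mathsf{ALPP}}
\newcommand{\Ram}{\mathsf{Ram}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\lea}{\leq_{\mathrm{T}}^{\mathrm{a}}}
\DeclareMathOperator{\HJ}{HJ}
\DeclareMathOperator{\rel}{rel}

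\title{A short proof of the Suzuki--Yokoyama characterization\\
of the $\Pi^1_2$ consequences of $\PCA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suzuki and Yokoyama axiomatized the $\Pi^1_2$ consequences of $\PCA$ by a hierarchy of reflection principles, and by relativized forms of the leftmost path principle, Ramsey's theorem and determinacy.
We derive all four axiomatizations over $\ACAo$ from one elementary criterion, without using hyperjumps.
The proof also shows that Ramsey's theorem is needed only for cofinite subsets of the homogeneous set.
\end{abstract}

\section{Introduction}
Reverse mathematics measures a theorem by the set existence axioms that its proof requires \cite{Simpson}.
Several theorems of $\PCA$, such as Kruskal's theorem and Fra\"iss\'e's conjecture, are $\Pi^1_2$ sentences and so cannot be equivalent to it.
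To locate them, one wants a description of the theory
\[
 \Th=\{\sigma\in\Pi^1_2:\PCA\vdash\sigma\}.
\]

Towsner \cite{Towsner} obtained useful fragments of $\Th$ by asking for a path which is leftmost only among the paths definable from it.
Suzuki and Yokoyama \cite{SY} carried this idea to the whole of $\Th$.
Their main theorem is that each of the following families, indexed by the standard numbers $n$, axiomatizes $\Th$:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
 \item the reflection principles $\RFN(n)$,
 \item the iterated leftmost path principles $\It^n(\ALPP)$,
 \item the pseudo Ramsey theorems $\rel(\Sigma^0_n\hyp\Ram)$,
 \item the pseudo determinacy principles $\rel((\Sigma^0_1)_n\hyp\Det)$.
\end{enumerate}
Their proofs use the base theory $\ACAo$ for (1) and $\ACAo^+$ for the others.

For (1), they prove absoluteness lemmas for hyperjumps and $\beta$-submodels, deduce a witnessing theorem for $\Pi^1_3$ sentences by compactness, and apply that theorem inside a coded $\omega$-model.
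Aguilera, Suzuki and Yokoyama \cite{ASY} take the same route in their generalization to strong dependent choice.
A version of (1) for uniform reflection had been proved by Pacheco and Yokoyama \cite{PY}.
For (2)--(4), the method of \cite{SY} is to recover the $n$-th hyperjump inside a coded $\omega$-model, one level at a time.
In the case of (3) this takes a long combinatorial argument, and in the case of (4) it is quoted from \cite{PY}.

In this paper we give a proof in which no set has to be identified as a hyperjump.
We use a \emph{tower}: a finite sequence of sets of nodes, each without dead ends, and each containing those paths of a certain tree which the whole sequence computes.
This is an arithmetical notion, and a one-paragraph argument shows that the existence of towers implies all of $\Th$ (Theorem \ref{criterion}).
Each of the four families then gives towers directly over $\ACAo$ (Theorems \ref{main-rfn}, \ref{main-lpp}, \ref{main-ram} and \ref{main-det}).
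The largest saving is in (3), which reduces to a single coloring that says ``$f(1)$ is large compared with $f(0)$''.
The only results quoted for these implications are K\H{o}nig's lemma and the formulation of $\PCA$ by trees.
For the converses we use, as \cite{SY} does, that $\PCA$ proves the unrelativized principles.
We do not revisit the finer comparisons between individual levels in \cite{SY}, except in Remark \ref{levels}.

Several ingredients are borrowed.
Applying compactness and passing to a Turing ideal is the method of \cite[Theorem 3.2]{SY}, which refines a result of Montalb\'an and Shore \cite{MS}.
Towers are a weak, dual form of finitely iterated inductive definitions, whose connection with $\PCA$ goes back to Feferman (see \cite{BFPS}).
Following least successors through a set without dead ends is the idea of Kleene's basis theorem.
The sources of the other constructions are given where they are used.

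\section{Preliminaries}
Our notation follows \cite{Simpson,SY}.
We write $\omega$ for the standard numbers and $\N$ for the numbers of the theory at hand.
The letter $n$ always denotes a positive standard number.
Finite sequences and pairs are identified with numbers.
The \emph{level} of a pair $(i,s)$ is $i$, and for a set $P$ we put
\[
 P_i=\{s:(i,s)\in P\},\qquad P_{<i}=\{(j,s)\in P:j<i\}.
\]
The $e$-th Turing functional with oracle $A$ is $\Phi_e^A$.
We write $Z\lea Y$ if for some $k\in\N$ the jump $Y^{(k)}$ exists and computes $Z$.
Since $\ACAo$ has $\Pi^1_2$ axioms, it follows from $\Th$.

\subsection{Trees}
For a tree $T\subseteq\N^{<\N}$, let $[T]$ be the class of its paths.
The initial segment of $p$ of length $k$ is $p[k]$, and $\leq_l$ is the lexicographic order.
A \emph{successor} of $s$ is a sequence $s\ast\langle m\rangle$.

\begin{lemma}[{\cite[VI.1.1 and III.7.2]{Simpson}}]\label{textbook}
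Over $\RCAo$, the system $\PCA$ is equivalent to the existence of $\{x:[T_x]\neq\varnothing\}$ for every sequence of trees $\langle T_x\rangle_x$.
Moreover, $\ACAo$ proves K\H{o}nig's lemma: every infinite finitely branching tree has a path.
\end{lemma}

We collect all $A$-computable sequences of trees into one tree.

\begin{definition}
($\RCAo$) The tree $U(A)$ consists of the empty sequence and all $s=\langle(e,x)\rangle\ast t$ with the following property: there is no $t'\preceq t$ such that $\Phi_e^A(x,t')$ outputs $0$ within $|s|$ steps, querying only numbers below $|s|$.
\end{definition}

Thus $U(A)\leT A$, and whether $s\in U(A)$ depends only on $A\cap[0,|s|)$.
If $\Phi_e^A$ is the characteristic function of a sequence of trees $\langle T_x\rangle_x$, then
\begin{equation}\label{universal}
 p\in[T_x]\iff\langle(e,x)\rangle\ast p\in[U(A)].\tag{U}
\end{equation}

\subsection{Coded $\omega$-models and relativization}
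A coded $\omega$-model is a set regarded as the family of its columns.
A coded $\omega$-model of $\ACAo$ is closed under $\lea$, by arithmetical induction on the number of jumps.
We write $\M\in_\beta\M'$ if the code of $\M$ belongs to $\M'$, and $\M$ is a submodel of $\M'$ that agrees with it on $\Sigma^1_1$ formulas with parameters from $\M$.
A coded $\beta$-model is one that agrees in this way with the ground model.

The following classical facts serve only to show that the four families follow from $\Th$.

\begin{lemma}\label{classical}
$\PCA$ proves the following.
\begin{enumerate}[itemsep=0pt]
 \item Every set belongs to a coded $\beta$-model, and such models satisfy $\ACAo$ \cite[VII.2.10 and VII.2.7]{Simpson}.
 \item Every $\Sigma^0_n$ class of infinite sets contains all or none of the infinite subsets of some infinite set \cite[VI.6.4]{Simpson}.
 \item Every game on $\N$ whose payoff is a Boolean combination of $n$ many $\Sigma^0_1$ formulas is determined (\cite{TanakaDet}; see also \cite{PY}).
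\end{enumerate}
\end{lemma}

\begin{lemma}\label{relativization}
Let $\eta$ be arithmetical.
If $\PCA$ proves $\forall X\exists Y\forall Z\,\eta$, then $\Th$ proves $\forall X\exists Y\,(\forall Z\lea X\oplus Y)\,\eta$.
\end{lemma}
\begin{proof}
By Lemma \ref{classical}, $\PCA$ proves that for each $X$ there are $Y$ and a coded $\omega$-model $\M\ni X\oplus Y$ of $\ACAo$ such that $\eta$ holds for all $Z\in\M$.
This sentence is $\Pi^1_2$, and it implies the conclusion because $\M$ is closed under $\lea$.
\end{proof}

\section{Approximation of $\PCA$ by towers}
In this section we prove the criterion and apply it to $\RFN(n)$.

\begin{definition}
($\ACAo$) Given sets $X$ and $P$, write $U_i=U(X\oplus P_{<i})$.
We call $P$ an \emph{$n$-tower over $X$} if the following hold for each $i<n$.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
 \item Every $s\in P_i$ has a successor in $P_i\cap U_i$.
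 \item If $p\in[U_i]$ and $p\leT X\oplus P$, then $p[k]\in P_i$ for all $k$.
\end{enumerate}
Let $\Tow(n)$ say that there is an $n$-tower over every set.
\end{definition}

\begin{theorem}\label{criterion}
Every $\Pi^1_2$ theorem of $\PCA$ is provable in $\ACAo+\Tow(n)$ for some $n$.
\end{theorem}
\begin{proof}
Suppose that $\forall X\exists Y\theta(X,Y)$ is a counterexample, with $\theta$ arithmetical.
An $(n+1)$-tower is an $n$-tower.
So compactness gives a model $\M$ of $\ACAo$ with sets $X,P$ such that, in $\M$, we have $\forall Y\lnot\theta(X,Y)$ and $P$ is an $n$-tower over $X$ for every standard $n$.
Put
\[
 \mathcal{S}=\{A\in\M:\M\models A\leT X\oplus P_{<i}\text{ for some }i\in\omega\}.
\]
This is a Turing ideal, so with the numbers of $\M$ it forms a model of $\RCAo$.
Let $\langle T_x\rangle_x\in\mathcal{S}$ be a sequence of trees, computed from $X\oplus P_{<i}$ with index $e$.
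Then
\begin{equation}\label{key}
 T_x\text{ has a path in }\mathcal{S}\iff\langle(e,x)\rangle\in P_i.\tag{$*$}
\end{equation}
From left to right, this is \eqref{universal} and (T2).
From right to left, start at $\langle(e,x)\rangle$ and keep taking the least successor in $P_i\cap U_i$, as (T1) allows.
The resulting path is computable from $X\oplus P_{<i+1}$, and \eqref{universal} applies.
Since $P_i\in\mathcal{S}$, it follows from \eqref{key} and Lemma \ref{textbook} that $\mathcal{S}\models\PCA$.
Hence $\theta(X,Y)$ holds in $\mathcal{S}$ for some $Y$.
Being arithmetical, it also holds in $\M$, a contradiction.
\end{proof}

\begin{definition}[\cite{PY,SY}]
$\RFN(n)$ says that for every $X$ there are coded $\omega$-models with $X\in\M_0\in_\beta\cdots\in_\beta\M_n$ and $\M_n\models\ACAo$.
\end{definition}

Every $\M_i$ in such a chain satisfies $\ACAo$, because an instance of arithmetical comprehension is $\Sigma^1_1$ in its parameters.

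\begin{lemma}\label{rfn-tower}
($\ACAo$) $\RFN(n)$ implies $\Tow(n)$.
\end{lemma}
\begin{proof}
Take a chain for $X$.
For $i=0,\dots,n-1$ in turn, let $P_i$ be the set of initial segments of those paths of $U_i$ which belong to $\M_n$.
Here and in later constructions the remaining columns of $P$ are empty.
Clearly (T1) holds.

If $X\oplus P_{<i}\in\M_i$, then $\M_i$ and $\M_n$ agree on which nodes of $U_i$ lie on a path.
So $P_i$ is arithmetical in the code of $\M_i$, and $X\oplus P_{<i+1}\in\M_{i+1}$.
It follows that $X\oplus P\in\M_n$, which gives (T2).
\end{proof}

\begin{theorem}\label{main-rfn}
$\ACAo+\{\RFN(n):n\geq1\}$ axiomatizes $\Th$.
\end{theorem}
\begin{proof}
This theory proves $\Th$ by Lemma \ref{rfn-tower} and Theorem \ref{criterion}.
Conversely, $\RFN(n)$ is $\Pi^1_2$, and $\PCA$ proves it by $n+1$ applications of Lemma \ref{classical}(1).
\end{proof}

The next two remarks recover the statements of \cite[Section 3]{SY} that mention the hyperjump $\HJ(X)$, the complete $\Sigma^1_1$ set relative to $X$.
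None of our theorems depends on them.

\begin{remark}\label{hyperjump-form}
Over $\ACAo$, the set $\HJ(X)$ exists if and only if $X$ lies in a coded $\beta$-model \cite[VII.2.9]{Simpson}.
So $\RFN(n)$ may also be phrased as follows: every $X$ lies in a coded $\omega$-model $\M$ of $\ACAo+{}$``$\HJ^n(X)$ exists''.
Lemma \ref{rfn-tower} is just as direct for this form.
Define $P$ with $\M$ in place of $\M_n$.
In $\M$, each $P_i$ is $\Sigma^1_1$ in $X\oplus P_{<i}$, so $X\oplus P_{<i}\leT\HJ^i(X)$ for $i\leq n$.
Thus $X\oplus P\in\M$.
\end{remark}

\begin{remark}
Suppose that $\PCA\vdash\forall X\exists Y\forall Z\,\theta$, with $\theta$ arithmetical.
The witnessing theorem \cite[Theorem 3.2]{SY} says that, for some $n$, $\ACAo$ proves that if $\HJ^n(X)$ exists then it computes such a $Y$.
Assume that this fails for all $n$.
Carry out the construction of Remark \ref{hyperjump-form} in each countermodel and apply compactness.
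We get $\M,X,P$ such that (T1) and (T2) hold at all standard levels, (T2) holds for \emph{all} paths in $\M$, and no $Y\leT X\oplus P$ satisfies $\forall Z\,\theta$.
As before $\mathcal{S}\models\PCA$, and now a tree in $\mathcal{S}$ with a path in $\M$ has one in $\mathcal{S}$.
By Kleene's normal form, a $Y\in\mathcal{S}$ which satisfies $\forall Z\,\theta$ in $\mathcal{S}$ does so in $\M$, a contradiction.
\end{remark}

\section{Relativized leftmost paths and towers}
In this section we read each level of a tower off a leftmost path.
Coding a set into a leftmost path is due to Marcone \cite{Marcone}, and the device of making the path carry its oracle is from \cite[Section 4]{SY}.

\begin{definition}[\cite{SY}]
Let $\Theta(f)$ be the class of trees $T\lea f$ that have a path $g\lea f$.
The principle $\It^n(\ALPP)$ says that for every ill-founded tree $T_0$,
\begin{gather*}
 \exists f_0\in[T_0]\ \forall T_1\in\Theta(f_0)\ \exists f_1\in[T_1]\ \cdots\ \forall T_{n-1}\in\Theta(f_{n-2})\ \exists f_{n-1}\in[T_{n-1}]\\
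 \forall g\lea f_0\oplus\cdots\oplus f_{n-1}\ \bigwedge_{i<n}(g\in[T_i]\to f_i\leq_l g).
\end{gather*}
\end{definition}

\begin{lemma}[\cite{SY}]\label{rfn-lpp}
($\ACAo$) $\RFN(n)$ implies $\It^n(\ALPP)$.
\end{lemma}
\begin{proof}
Take a chain with $T_0$ and one of its paths in $\M_0$.
Suppose that $T_i$ and one of its paths lie in $\M_i$.
The nodes on paths of $T_i$ in $\M_i$ form a nonempty tree $T_i'\in\M_{i+1}$ without dead ends.
Let $f_i\in\M_{i+1}$ be its leftmost path.
Any $T_{i+1}\in\Theta(f_i)$ lies in $\M_{i+1}$ together with a path, so we can continue.
Finally, any $g\lea f_0\oplus\cdots\oplus f_{n-1}$ lies in $\M_n$.
If $g\in[T_i]$, then $g\in[T_i']$ by $\Sigma^1_1$ agreement, and so $f_i\leq_l g$.
\end{proof}

\begin{lemma}\label{lpp-tower}
($\ACAo$) $\It^n(\ALPP)$ implies $\Tow(n)$.
\end{lemma}
\begin{proof}
For a set $A$, consider the following conditions on $f\in\N^\N$, for all sequences $s$:
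\begin{itemize}[itemsep=0pt]
 \item if $f(3s)=0$, then $t=s\ast\langle f(3s+1)\rangle$ satisfies $t\in U(A)$ and $f(3t)=0$;
 \item $f(3s+2)=A(s)$.
\end{itemize}
The finite sequences that violate none of them form an $A$-computable tree $L(A)$.
Every path of $L(A)$ computes $A$, and there is an $A$-computable path, with $f(3s)=f(3s+1)=1$ for all $s$.

Apply $\It^n(\ALPP)$ to the trees $T_i=L(X\oplus P_{<i})$, putting $P_i=\{s:f_i(3s)=0\}$ once $f_i$ has been chosen.
This is allowed because $f_i$ computes $X\oplus P_{<i+1}$, so that $T_{i+1}\in\Theta(f_i)$.
The first condition gives (T1).

For (T2), let $p\in[U_i]$ with $p\leT X\oplus P$.
Obtain $g$ from $f_i$ by setting $g(3s)=0$ and $g(3s+1)=p(k)$ whenever $s=p[k]\notin P_i$.
Then $g\in[T_i]$ and $g\leT f_0\oplus\cdots\oplus f_{n-1}$.
If there were such an $s$, the first change would replace a positive value by $0$, giving $g<_l f_i$.
So there is none.
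\end{proof}

\begin{theorem}\label{main-lpp}
$\ACAo+\{\It^n(\ALPP):n\geq1\}$ axiomatizes $\Th$.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{rfn-lpp} and \ref{lpp-tower} with Theorems \ref{main-rfn} and \ref{criterion}.
\end{proof}

\begin{remark}\label{levels}
We also recover the equivalence of $\It^n(\ALPP)$ and $\RFN(n)$ over $\ACAo^+$ from \cite{SY}.
In that theory the sets $Z\lea X\oplus P$ form a coded $\omega$-model $\M$ of $\ACAo$, and the last argument gives (T2) for all $p\in\M$.
So \eqref{key} holds with $\M$ in place of $\mathcal{S}$, for $i<n$.
By induction on $i\leq n$, the model $\M$ satisfies that $\HJ^i(X)$ exists and is computable from $X\oplus P_{<i}$.
\end{remark}

\section{Pseudo Ramsey's theorem and towers}
In this section we obtain a whole tower from one fast-growing function.
Let $[\N]^\N$ be the class of strictly increasing functions, each identified with its range, and put $f_{+m}(j)=f(m+j)$.

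\begin{definition}[\cite{SY}]
The scheme $\rel(\Sigma^0_n\hyp\Ram)$ says, for each $\Sigma^0_n$ formula $\varphi(f,X)$, that for every $X$ there is $h\in[\N]^\N$ such that $\varphi(h\circ g,X)$ has the same truth value for all $g\in[\N]^\N$ with $g\lea h\oplus X$.
\end{definition}

In particular, $\varphi(\cdot,X)$ is constant on the cofinite subsets of $h$.
Let $\Ram_{\mathrm{cof}}$ be the scheme which asserts only this, for all arithmetical $\varphi$.
Its $\Delta^0_2$ version was introduced by Freund \cite{Freund}.

Say that $f$ \emph{bounds} $p$ if $\exists m\forall j\,(p(j)\leq f(m+j))$.
Call an operator $f\mapsto A^f$ \emph{invariant} if $A^f=A^g$ whenever $f$ and $g$ differ by a finite set, that is, whenever $f_{+a}=g_{+b}$ for some $a,b$.
Such $f$ and $g$ bound the same functions, since they are increasing.

\begin{lemma}\label{domination}
($\ACAo+\Ram_{\mathrm{cof}}$) Let $f\mapsto A^f$ be an invariant operator defined by an arithmetical formula with parameter $X$.
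Then some $h\in[\N]^\N$ bounds every function computable from $A^h$.
\end{lemma}
\begin{proof}
Consider the arithmetical formula
\[
 \varphi(f,X)\equiv\forall e,j\leq f(0)\ \bigl(\Phi_e^{A^f}(j){\downarrow}\to\Phi_e^{A^f}(j)\leq f(1)\bigr).
\]
Take $h$ such that $\varphi$ is constant on its cofinite subsets.
All these subsets $f$ have $A^f=A^h$.
Only finitely many values $\Phi_e^{A^h}(j)$ have $e,j\leq h(0)$, so $\varphi$ holds of $\langle h(0)\rangle\ast h_{+m}$ for large $m$.
Hence $\varphi$ holds of every $h_{+k}$.
If $p=\Phi_e^{A^h}$ is total, then taking $k=e+j$ gives $p(j)\leq h(e+j+1)$ for all $j$.
\end{proof}

\begin{lemma}\label{ram-tower}
($\ACAo$) $\Ram_{\mathrm{cof}}$ implies $\Tow(n)$.
\end{lemma}
\begin{proof}
For a tree $T$, let $K^f(T)$ be the set of initial segments of those paths of $T$ which $f$ bounds.
This set is arithmetical in $f$ and $T$.
Indeed, by K\H{o}nig's lemma, $s\in K^f(T)$ if and only if there is $m$ such that $s$ has arbitrarily long extensions $t\in T$ with $t(j)\leq f(m+j)$ for all $j<|t|$.
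Define $P^f$ in $n$ steps by
\[
 P^f_i=K^f\bigl(U(X\oplus P^f_{<i})\bigr)\qquad(i<n).
\]
The operator $f\mapsto X\oplus P^f$ is arithmetical and invariant, and every $P^f$ satisfies (T1).
By Lemma \ref{domination}, some $h$ bounds every $p\leT X\oplus P^h$.
Then $P^h$ satisfies (T2).
\end{proof}

\begin{theorem}\label{main-ram}
$\ACAo+\{\rel(\Sigma^0_n\hyp\Ram):n\geq1\}$ axiomatizes $\Th$, and so does $\ACAo+\Ram_{\mathrm{cof}}$.
\end{theorem}
\begin{proof}
$\Th$ proves the first theory by Lemmas \ref{classical}(2) and \ref{relativization}, where $Y$ codes the homogeneous set and its color.
The first theory proves the second.
The second proves $\Th$ by Lemma \ref{ram-tower} and Theorem \ref{criterion}.
\end{proof}

\begin{remark}
Bounding paths by a homogeneous set and applying K\H{o}nig's lemma goes back to Solovay \cite{Solovay}; see also \cite{TanakaRam} and \cite[VI.6.1]{Simpson}.
An iterated operator like $P^f$, and its invariance under shifts, appear in \cite[Section 6]{SY}.
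The new step is Lemma \ref{domination}.
It replaces the pigeonhole argument, the splicing of $h$ with a given path, and the induction along hyperjumps used there.
We have not tried to minimize the complexity of the coloring.
Marcone and Osso \cite{MO} determine how many hyperjumps correspond to each finite Borel rank.
\end{remark}

\section{Pseudo determinacy and towers}
In this section we read a tower off a single strategy.
The game is adapted from the verifier--refuter game of Pacheco and Yokoyama \cite{PY}, as is the argument that the first player cannot win it.
Since we check only (T1) and (T2), we need neither their auxiliary $\beta$-model nor an induction on levels.

\begin{definition}[\cite{SY}]
The $(\Sigma^0_1)_1$ formulas are the $\Sigma^0_1$ formulas.
The $(\Sigma^0_1)_{n+1}$ formulas are those of the form $\psi\land\lnot\theta$ with $\psi\in\Sigma^0_1$ and $\theta\in(\Sigma^0_1)_n$.
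In the game given by $\varphi(f,X)$, players $0$ and $1$ alternately choose the values of $f\in\N^\N$, and player $0$ wins if $\varphi(f,X)$ holds.
The scheme $\rel((\Sigma^0_1)_n\hyp\Det)$ says, for each $\varphi\in(\Sigma^0_1)_n$ and every $X$, that one player has a strategy $\tau$ which beats all opposing strategies $\sigma\lea X\oplus\tau$.
\end{definition}

Fix $n$ and $X$, and let $D(i,t)$ be the set of numbers $v<|t|$ of level less than $i$.
In the next game, Defender claims that $s\in P_i$.
He supports the claim by giving a successor of $s$, together with the part of $P_{<i}$ needed to check that it lies in $U_i$.

\begin{definition}
For $u=(i,s)$ with $i<n$, the game $G(u)$ between Defender and Challenger runs as follows.
Defender must play a pair $(t,F)$ such that $t$ is a successor of $s$, $F\subseteq D(i,t)$ and $t\in U(X\oplus F)$.
Any other move loses at once.
Challenger replies with a number $v$.
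\begin{itemize}[itemsep=0pt]
 \item If $v\notin D(i,t)$, they continue with $G((i,t))$ in the same roles.
 \item If $v\in F$, they continue with $G(v)$ in the same roles.
 \item If $v\in D(i,t)\setminus F$, they continue with $G(v)$ with the roles exchanged.
\end{itemize}
Replies of the last two kinds are \emph{challenges}.
They lower the level, so there are at most $n-1$ of them.
An infinite play is won by the player who is eventually Defender.

In the game $G_n$, player $0$ names some $u$ of level less than $n$, player $1$ chooses a role, and they play $G(u)$.
\end{definition}

We code moves so that every number is a valid choice of $u$ or of a role.
We also insert ignored moves, so that the players alternate and never stop.

\begin{lemma}\label{complexity}
($\ACAo$) The payoff of $G_n$ is $(\Sigma^0_1)_{n+1}$ in $X$.
\end{lemma}
\begin{proof}
Define the \emph{leader} of a position to be player $1$ until the roles are chosen, then the current Defender, and the winner once someone has lost.
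The leader changes at most $1+(n-1)+1$ times, and the final leader wins.
So player $0$ wins exactly when the number of changes is odd.
This is expressed by $\psi_1\land\lnot(\psi_2\land\lnot(\cdots\land\lnot\psi_{n+1}))$, where the $\Sigma^0_1$ formula $\psi_j$ says that there are at least $j$ changes.
\end{proof}

\begin{lemma}\label{det-tower}
($\ACAo$) $\rel((\Sigma^0_1)_{n+1}\hyp\Det)$ implies $\Tow(n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{complexity}, the hypothesis gives a strategy $\tau$ for $G_n$.
In this proof, ``strategy'' means a strategy computable from $X\oplus\tau$, and ``winning'' means beating all such strategies.
Thus $\tau$ is winning.
Call $u$ \emph{defensible} if Defender has a winning strategy in $G(u)$, and \emph{refutable} if Challenger has one.
No $u$ is both, since the two strategies could be played against each other.
We use the following observation.
\begin{itemize}
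 \item[($\dagger$)] If a finite play consistent with a winning strategy reaches the start of $G(v)$, then $v$ is defensible or refutable according as the owner of that strategy is now Defender or Challenger.
\end{itemize}
Indeed, the rest of the strategy is winning in $G(v)$, because any opposing strategy can be prefixed with the finitely many moves already made.

If $\tau$ belonged to player $0$, then by ($\dagger$) its first move would be both defensible and refutable.
So $\tau$ belongs to player $1$.
Let $P\leT\tau$ be the set of $u$ of level less than $n$ for which $\tau$ chooses to be Defender.
By ($\dagger$), the members of $P$ are defensible, and all other $u$ of level less than $n$ are refutable.

For (T1), let $s\in P_i$, and let $(t,F)$ be the first move of a winning strategy for Defender in $G((i,s))$.
Apply ($\dagger$) to the three kinds of reply.
We find that $t\in P_i$, that $F\subseteq P$, and that $D(i,t)\setminus F$ is disjoint from $P$.
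Hence $F=P_{<i}\cap[0,|t|)$, and $t\in U(X\oplus F)$ gives $t\in U_i$.

For (T2), let $p\in[U_i]$ with $p\leT X\oplus P$, and suppose that $p[k]\notin P_i$.
Take a winning strategy $\sigma$ for Challenger in $G((i,p[k]))$.
Let the opponent play $(p[l],P_{<i}\cap[0,l))$ for $l=k+1,k+2,\dots$ until challenged, and $0$ afterwards.
This is a strategy, and its moves before a challenge are legal.
So $\sigma$ must challenge some $v$.
If $v\in P$, the owner of $\sigma$ remains Challenger, and $v$ is refutable by ($\dagger$).
If $v\notin P$, the owner becomes Defender, and $v$ is defensible.
Both cases are impossible.
\end{proof}

\begin{theorem}\label{main-det}
$\ACAo+\{\rel((\Sigma^0_1)_n\hyp\Det):n\geq1\}$ axiomatizes $\Th$.
\end{theorem}
\begin{proof}
$\Th$ proves this theory by Lemmas \ref{classical}(3) and \ref{relativization}, where $Y$ codes the winning strategy and its owner.
The converse follows from Lemma \ref{det-tower} and Theorem \ref{criterion}.
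\end{proof}

\end{document}
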